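\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\di{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\bom{{\boldsymbol\omega}}
\newcommand\tom{{\widetilde{\boldsymbol\omega}}}
\newcommand\Vp{V_{\mathrm{per}}}
\newcommand\tL{\widetilde\Lambda}
\newcommand\PL{P_\bom^{(\Lambda)}}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cJ{\mathcal J}
\newcommand\cK{\mathcal K}
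\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\sC{\mathsf C}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Local Wegner estimates and the density of states]{Local Wegner estimates without covering and the exact Lifshitz tail of the density of states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 82B44; Secondary 47B80, 60H25, 81Q10}

\begin{abstract}
We prove local Wegner estimates at all energies for continuous generalized Anderson Hamiltonians, without a covering condition. Near the bottom of the spectrum the constant obeys a Lifshitz tails bound, even if no two single-site distributions coincide. For Anderson Hamiltonians with a bounded single-site density we find the best constant to leading exponential order and prove a matching lower Wegner estimate. It follows that the density of states $n$ and the integrated density of states $N$ satisfy $\log n(E)/\log N(E)\to1$ at the bottom of the spectrum. No lower bound or smoothness is required of the single-site density.
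\end{abstract}

\maketitle

\section{Introduction}

This paper determines the size of the constant in the Wegner estimate near the bottom of the spectrum of a continuous Anderson Hamiltonian. The main consequence is that the (differentiated) density of states has the same Lifshitz tail as the integrated density of states, in the sense that the ratio of their logarithms tends to one.

The operators are generalized Anderson Hamiltonians on $\mathrm L^2(\R^d)$,
\begin{equation}\label{H}
H_\bom=H_0+V_\bom,\qquad H_0=-\Delta+\Vp,\qquad V_\bom=\sum_{j\in\Z^d}\omega_ju_j .
\end{equation}
Here $\Vp$ is bounded and $q\Z^d$-periodic with $q\in\N$, and $u_j=u(\cdot-j)$, where $0\le u\le1$ has compact support and is not zero almost everywhere. The $\omega_j$ are independent and uniformly bounded, with distributions $\mu_j$. If all $\mu_j$ equal one measure $\mu$, we speak of an Anderson Hamiltonian. The \emph{covering condition}, which we never assume, asks that $\sum_ju_j$ be bounded away from zero.

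For a probability measure $\mu$ on $\R$, put $Q_\mu(s)=\norm\rho_\infty s$ if $\mu$ has a bounded density $\rho$, and $Q_\mu(s)=8\sup_a\mu([a,a+s])$ otherwise. Let $\PL(I)$ be the spectral projection, for an interval $I$, of the restriction of $H_\bom$ to a box $\Lambda$. The spectral averaging estimate of \cite{CH,CHK} states that
\begin{equation}\label{sa}
\int\tr\bigl\{S\sqrt{u_k}\,\PL(I)\sqrt{u_k}\bigr\}\di\mu_k(\omega_k)\le(\tr S)\,Q_{\mu_k}(\abs I)
\end{equation}
for every trace class $S\ge0$ that does not depend on $\omega_k$. It holds for any bounded background potential. Combes, Germinet and Klein \cite{CGK} introduced \emph{local Wegner estimates},
\begin{equation}\label{LW}
\max_j\E\bigl\{\tr u_j\PL(I)\bigr\}\le K_{LW}(E_0)\max_kQ_{\mu_k}(\abs I)\quad\text{for } I\subset[0,E_0],
\end{equation}
where the bottom of the spectrum is normalized to be $0$. They proved \eqref{LW} when $u$ is bounded below on the unit cube. If moreover the $\omega_j$ are identically distributed along a sublattice (a \emph{spine}), they obtained $K_{LW}(E_0)\le\exp(-E_0^{-d/2+\eta})$ for small $E_0$ and large boxes. This gives a Lifshitz tails upper bound for the density of states, as in their earlier work on the lattice \cite{CGKlat}.

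The global Wegner estimate \cite{W}, which bounds $\E\{\tr\PL(I)\}$, is known without covering \cite{CHK,RV,Kl,NTTV,TV}. These works do not give a Lifshitz tails bound on the constant. Positive lower bounds on the density of states go back to \cite{W}; see \cite{HM} for the lattice and \cite{DGHKM,Ge} for the continuum. They assume that the single-site density is bounded below on its support. The result of \cite{Ge}, valid with or without localization, also assumes covering and concerns compact intervals in the interior of the spectrum.

Theorem~\ref{thmLW} removes the covering condition from \eqref{LW}, and removes the spine and the loss $\eta$ from the bound on $K_{LW}$. Theorem~\ref{thmsharp} shows that, for an Anderson Hamiltonian with a bounded single-site density, the best constant is $K_{LW}(E)=N(E)^{1+o(1)}$, and gives a lower Wegner estimate of the same size. Corollary~\ref{cor} is the resulting statement on the density of states. As far as we know, even the positivity of the density of states near the bottom of the spectrum is new in this generality.

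Several ingredients are classical. The reduction to \eqref{sa} by a finite rank approximation is in the spirit of \cite{CH}. Unique continuation replaces covering in \cite{CHK,BK,RV,Kl}, although we need only its qualitative form. Our large deviation and bracketing arguments are the usual ones for Lifshitz tails; see \cite{KM}. The new steps are a local Wegner estimate restricted to a decreasing event, and a way to tune a Dirichlet eigenvalue to a prescribed energy at negligible cost in probability. The tuning moves a pivotal site by local modifications, an idea familiar from percolation \cite{AG}. No localization theorem is used.

\section{Results}

Let $\Lambda_L(x)=x+[-\frac L2,\frac L2[^d$, and let $\chi_j$ be the characteristic function of $\Lambda_1(j)$. Points of $\Z^d$ are called sites. We write $\norm\psi_B$ for the norm in $\mathrm L^2(B)$. The letters $C$ and $c$ stand for positive finite constants that may change from line to line.

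After adding a constant and a periodic potential to $\Vp$, and relabeling the sites, every operator \eqref{H} takes the following form.

\begin{definition}\label{defH}
A generalized Anderson Hamiltonian is normalized if:
\begin{enumerate}[(i)]
\item $\inf\sigma(H_0)=0$.
\item $u_-\chi_T\le u\le\chi_{\Lambda_{\delta_+}(0)}$, where $u_->0$, $\delta_+\ge1$, and $T\subset\Lambda_1(0)$ has positive measure.
\item $\supp\mu_j\subset[0,M]$ for all $j$, with $M<\infty$. For an Anderson Hamiltonian we also require $0\in\supp\mu$.
\end{enumerate}
\end{definition}

All Hamiltonians below are normalized. We set $U=\sum_ju_j$ and $U_+=\norm U_\infty$.

The symbol $\Lambda$ denotes a box $\Lambda_L(j_0)$ with $j_0\in\Z^d$, $L\in2q\N$ and $L>\delta_+$. We regard it as a torus, with Euclidean distance $d_\Lambda$ and set of sites $\tL=\Lambda\cap\Z^d$. As in \cite{CGK}, the finite volume operator is $H_\bom^{(\Lambda)}=H_0+\sum_{j\in\tL}\omega_ju_j$ on this torus, where $u_j$ and $\chi_j$ are wrapped around it, and $\PL(I)=\chi_I(H^{(\Lambda)}_\bom)$.

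\begin{definition}
Let $K\in\N$, $K\le L$. A set $\Gamma\subset\tL$ is a net of order $K$ if it meets every box of side $K$ in the torus and $\mu_k$ has no atoms for $k\in\Gamma$. We then put
\[
Q_\Gamma(s)=\max_{k\in\Gamma}Q_{\mu_k}(s),\qquad p_\Gamma(s)=\max_{k\in\Gamma}\mu_k([0,s]).
\]
\end{definition}

If no $\mu_j$ has atoms, $\tL$ is a net of order $1$. A spine $j_1+K\Z^d$ gives a net of order $2K$. The distributions off a net are arbitrary, and may be point masses.

An event $\cA\subset[0,M]^{\tL}$ is \emph{decreasing} if lowering coordinates never leads out of $\cA$.

\begin{theorem}\label{thmLW}
Let $H_\bom$ be a generalized Anderson Hamiltonian and $\Gamma$ a net of order $K$ in $\Lambda$. The constants below depend on $d,\Vp,u,M,K$, but not on $\Lambda$ or the $\mu_j$.
\begin{enumerate}[(i)]
\item Let $E_0>0$, $\nu\in\N$ and $L\ge\nu K$. For all intervals $I\subset[0,E_0]$, all decreasing events $\cA$ and all $j\in\tL$,
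\begin{equation}\label{LW1}
\E\bigl\{\chi_\cA\tr\chi_j\PL(I)\bigr\}\le C_{E_0,\nu}\,\P(\cA)^{1-\frac1\nu}\sum_{k\in\Gamma}\e^{-d_\Lambda(j,k)}Q_{\mu_k}(\abs I).
\end{equation}
The same holds if a nonrandom potential with values in $[0,1]$ is added to $H^{(\Lambda)}_\bom$.
\item If $\ell=\min\{L,E_0^{-1/2}\}\ge C$, then for all intervals $I\subset[0,E_0]$,
\begin{equation}\label{LW2}
\max_{j\in\tL}\E\bigl\{\tr\chi_j\PL(I)\bigr\}\le C\bigl(8p_\Gamma(CE_0)\bigr)^{c\ell^d}Q_\Gamma(\abs I).
\end{equation}
\end{enumerate}
\end{theorem}

Since $u_j$ is dominated by a bounded number of the $\chi_i$, part (i) with $\nu=1$ and the sure event gives \eqref{LW} without covering. It also shows that the regularity of $\mu_k$ matters only up to a factor that decays exponentially in the distance from $j$.

Part (ii) holds in an energy range that does not depend on the distributions. For a spine and $L\ge E_0^{-1/2}$, it gives $K_{LW}(E_0)\le\exp(-E_0^{-d/2})$ for small $E_0$. If the $\mu_k$, $k\in\Gamma$, are uniformly H\"older continuous, identical or not, it gives $K_{LW}(E_0)\le\exp(-cE_0^{-d/2}\abs{\log E_0})$. At small energies this improves both \cite[Theorem~2.3(ii)]{CGK} and \cite[Theorem~2.3(iii)]{CGK}. On the other hand, our constants come from a compactness argument and depend on $M$. Under covering, \cite[Theorem~2.3(i)]{CGK} has an explicit dependence on $E_0$ and $u_-$ and none on $M$, which we do not recover.

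Now let $H_\bom$ be an Anderson Hamiltonian with a bounded single-site density. Its integrated density of states is
\[
N(E)=\lim_{L\to\infty}\abs\Lambda^{-1}\E\bigl\{\tr\PL(]-\infty,E])\bigr\};
\]
see \cite{KM}. By \eqref{LW1}, $N$ is locally Lipschitz continuous, and $N(0)=0$. Also $N(E)>0$ for $E>0$; see \eqref{Nlower}. The density of states $n=N'$ exists almost everywhere.

\begin{theorem}\label{thmsharp}
Let $H_\bom$ be an Anderson Hamiltonian whose single-site distribution has a bounded density $\rho$. For every $\eta\in]0,1[$ there is $E_\eta>0$ such that the following holds for $0<E\le E_\eta$ and $L\ge\abs{\log N(E)}^5$.
\begin{enumerate}[(i)]
\item For all intervals $I\subset[0,E+N(E)^6]$,
\begin{equation}\label{upper}
\max_{j\in\tL}\E\bigl\{\tr\chi_j\PL(I)\bigr\}\le N(E)^{1-\eta}\abs I .
\end{equation}
\item For all intervals $I\subset[E-N(E)^6,E+N(E)^6]$,
\begin{equation}\label{lower}
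\E\bigl\{\tr\PL(I)\bigr\}\ge N(E)^{1+\eta}\abs I\abs\Lambda .
\end{equation}
\end{enumerate}
\end{theorem}

The support of $\rho$ may have infinitely many gaps or be nowhere dense, and $\mu([0,s])$ may vanish at any speed as $s\downarrow0$.

\begin{corollary}\label{cor}
Let $H_\bom$ be as in Theorem~\ref{thmsharp}, and let $E$ run through the points where $N$ is differentiable. Then $n(E)>0$ for small $E>0$, and
\begin{equation}\label{ratio}
\lim_{E\downarrow0}\frac{\log n(E)}{\log N(E)}=1 .
\end{equation}
If in addition $\mu([0,s])\ge s^\alpha$ for some $\alpha<\infty$ and all small $s>0$, then
\begin{equation}\label{twosided}
\e^{-CE^{-d/2}\abs{\log E}}\le n(E)\le\e^{-cE^{-d/2}\abs{\log E}}
\end{equation}
for small $E>0$. In particular, $\lim_{E\downarrow0}\log\abs{\log n(E)}/\log E=-\frac d2$.
\end{corollary}

Indeed, \eqref{ratio} follows from Theorem~\ref{thmsharp} by letting $L\to\infty$ and then shrinking $I$ to $E$. The upper bound in \eqref{twosided} comes from \eqref{LW2}, and the lower bound from \eqref{ratio} and \eqref{Nlower}. Some condition on $\mu$ is needed for \eqref{twosided}, since by \eqref{LW2} a very thin tail of $\mu$ changes the Lifshitz exponent. We do not obtain a rate of convergence in \eqref{ratio}.

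\section{Proof of the local Wegner estimates}

\subsection{Standard tools}

All our operators are real, so we work with real functions. We use Harnack's inequality and the weak maximum principle as in \cite[Theorems~8.20 and 8.16]{GT}.

Suppose that $H_\bom\psi=E'\psi$ in an open set, or on the torus, and that $\zeta$ is a Lipschitz function for which $\zeta\psi$ is in the Dirichlet (or periodic) form domain. Integration by parts gives, in the sense of forms,
\begin{equation}\label{IMS}
\scal{\zeta\psi,(H_\bom-E')\zeta\psi}=\int\abs{\nabla\zeta}^2\psi^2 .
\end{equation}
For $\psi>0$ this is the ground state representation, valid for compactly supported $\zeta\in\mathrm H^1$.

For $s\in[0,M]$ let $F(s)=\inf\sigma(H_0+sU)$, and let $\phi_s$ be the positive periodic ground state with $\max\phi_s=1$. By Harnack's inequality, $\phi_s\ge c$ uniformly in $s$. We have
\begin{equation}\label{GSR}
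\scal{\phi_sf,(H_\bom-F(s))\phi_sf}=\int\phi_s^2\bigl(\abs{\nabla f}^2+(V_\bom-sU)f^2\bigr).
\end{equation}

Let $B$ be a cube made of $R^d$ unit cubes $\Lambda_1(k)$, and let $\cJ$ be a set of at least $\vartheta R^d$ of its sites. Then $\sum_{k\in\cJ}u_k\ge u_-$ on a fraction at least $\vartheta\abs T$ of $B$. Poincar\'e's inequality therefore gives, for $t>0$,
\begin{equation}\label{Poinc}
\int_B\phi_s^2\Bigl(\abs{\nabla f}^2+t\sum_{k\in\cJ}u_kf^2\Bigr)\ge c_\vartheta\min\{R^{-2},t\}\int_B\phi_s^2f^2 .
\end{equation}
In particular $F(s)>0$ for $s>0$. Moreover $F$ is continuous and nondecreasing, and $F(s)\le U_+s$.

\subsection{A compactness lemma}

We use the following unique continuation theorem \cite{dFG}, \cite[Section~17.2]{Ho}: if $\Delta\psi=Z\psi$ in a connected open set, $Z$ is bounded, and $\psi$ vanishes on a set of positive measure, then $\psi=0$.

\begin{lemma}\label{lemcomp}
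Given $A<\infty$, $r\ge\delta_+$ and $\vartheta>0$, there is a finite rank operator $S\ge0$ on $\mathrm L^2(\Lambda_{\delta_+}(0))$ such that
\begin{equation}\label{comp}
\norm\psi^2_{\Lambda_r(0)}\le\vartheta\norm\psi^2_{\Lambda_{r+2}(0)}+\scal{\sqrt u\,\psi,S\sqrt u\,\psi}
\end{equation}
whenever $\Delta\psi=Z\psi$ in the interior of $\Lambda_{r+2}(0)$ and $\abs Z\le A$.
\end{lemma}

\begin{proof}
Let $\Pi_i$ be finite rank orthogonal projections increasing to the identity. Suppose that \eqref{comp} fails for $S=i\Pi_i$ for every $i\in\N$. Then there are $Z_i$ and solutions $\psi_i$ with
\[
\norm{\psi_i}_{\Lambda_r(0)}=1,\qquad\norm{\psi_i}^2_{\Lambda_{r+2}(0)}\le\vartheta^{-1},\qquad\norm{\Pi_i\sqrt u\,\psi_i}^2\le i^{-1}.
\]
By Caccioppoli's inequality the $\psi_i$ are bounded in $\mathrm H^1(\Lambda_{r+1}(0))$. Along a subsequence, $\psi_i\to\psi$ in $\mathrm L^2(\Lambda_{r+1}(0))$ and $Z_i\to Z$ weak-$*$ in $\mathrm L^\infty$. Then $\Delta\psi=Z\psi$, $\norm\psi_{\Lambda_r(0)}=1$ and $\sqrt u\,\psi=0$. This contradicts unique continuation.
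\end{proof}

\subsection{Proof of Theorem~\ref{thmLW}}

\begin{proof}[Proof of (i)]
Write $P=\PL(I)$ and $w_i=\e^{-d_\Lambda(i,j)}$. For each $i\in\tL$ choose a set $\Gamma_i$ of $\nu$ distinct sites of $\Gamma\cap\Lambda_{\nu K}(i)$. With $r=\nu K+\delta_++2$ we have $\Lambda_1(i)\subset\Lambda_r(k)$ for $k\in\Gamma_i$.

We apply Lemma~\ref{lemcomp}, with $A=\norm{\Vp}_\infty+MU_++1+E_0$, to the periodic extensions of the eigenfunctions with eigenvalues in $I$. Let $S_k$ be the translate of $S$ to the site $k$, and put $Y_k=\tr\{S_k\sqrt{u_k}P\sqrt{u_k}\}$. Use \eqref{comp} around the site $k\in\Gamma_i$ with the smallest $Y_k$, and sum over an orthonormal basis of eigenfunctions and over $i$. Since $w_i$ changes by a bounded factor over distances of order $r$, we get
\[
\sum_iw_i\tr\chi_iP\le C_r\vartheta\sum_iw_i\tr\chi_iP+\sum_iw_i\min_{k\in\Gamma_i}Y_k .
\]
With $\vartheta=(2C_r)^{-1}$ this gives, for every $\bom$,
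\begin{equation}\label{pointwise}
\tr\chi_jP\le2\sum_iw_i\min_{k\in\Gamma_i}Y_k .
\end{equation}

We may assume that $\theta=\P(\cA)^{1/\nu}>0$. For $k\in\Gamma$ choose $s_k\in[0,M]$ with $\mu_k([0,s_k])=\theta$. Let $\cA_k$ be the event that $\bom$ belongs to $\cA$ once $\omega_k$ is replaced by $s_k$. It does not depend on $\omega_k$. As $\cA$ is decreasing, $\cA\cap\{\omega_k>s_k\}\subset\cA_k$ and $\theta\,\P(\cA_k)\le\P(\cA)$. Either $\omega_k>s_k$ for some $k\in\Gamma_i$ or for none, so
\[
\chi_\cA\min_{k\in\Gamma_i}Y_k\le\sum_{k\in\Gamma_i}Y_k\Bigl(\chi_{\cA_k}+\prod_{l\in\Gamma_i\setminus\{k\}}\chi_{\{\omega_l\le s_l\}}\Bigr).
\]
The bracket does not depend on $\omega_k$, and its expectation is at most $2\theta^{\nu-1}$. By \eqref{sa}, the $k$-th term has expectation at most $2(\tr S)\theta^{\nu-1}Q_{\mu_k}(\abs I)$. Together with \eqref{pointwise} this proves \eqref{LW1}.
\end{proof}

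\begin{proof}[Proof of (ii)]
Let $R$ be an odd integer with $\frac12c_1\ell\le R\le c_1\ell$, and let $t=C_1E_0$. The constants $c_1\le\frac12$ and $C_1$ are chosen below. For large $\ell$, each cube $B_i=\Lambda_R(i)$ contains at least $(R/2K)^d$ sites of $\Gamma$. Let $\cA_i$ be the decreasing event that $\omega_k\le t$ for more than half of them. If $4p_\Gamma(t)>1$, then \eqref{LW2} follows from (i). Otherwise
\begin{equation}\label{PAi}
\P(\cA_i)\le(4p_\Gamma(t))^{\frac12(R/2K)^d}.
\end{equation}
If $c_1$ is small and $C_1$ is large, \eqref{Poinc} shows that off $\cA_i$
\[
\int_{B_i}\phi_0^2\bigl(\abs{\nabla f}^2+V_\bom f^2\bigr)\ge4E_0\int_{B_i}\phi_0^2f^2 .
\]
Since $\sum_i\chi_{B_i}=R^d$, \eqref{GSR} yields
\[
H^{(\Lambda)}_\bom\ge4E_0\Bigl(1-R^{-d}\sum_i\chi_{\cA_i}\chi_{B_i}\Bigr).
\]
Let $\psi$ be an eigenfunction with eigenvalue in $I$, and let $\zeta(x)=\e^{-\sqrt{E_0}\,d_\Lambda(x,j)}$. By \eqref{IMS}, $\langle\zeta\psi,H^{(\Lambda)}_\bom\zeta\psi\rangle\le2E_0\norm{\zeta\psi}^2$. Hence $\norm{\zeta\psi}^2\le2R^{-d}\sum_i\chi_{\cA_i}\norm{\zeta\psi}^2_{B_i}$. As $R\sqrt{E_0}\le1$, it follows that
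\[
\tr\chi_jP\le CR^{-d}\sum_i\zeta(i)^2\chi_{\cA_i}\tr\chi_{B_i}P .
\]
Now use (i) with $\nu=2$, the bound \eqref{PAi}, and $\sum_i\zeta(i)^2\le C\ell^d$. We obtain
\[
\E\{\tr\chi_jP\}\le C\ell^d(4p_\Gamma(t))^{c\ell^d}Q_\Gamma(\abs I),
\]
and $\ell^d\le C2^{c\ell^d}$ gives \eqref{LW2}.
\end{proof}

\section{Proof of the sharp upper bound}

From now on $H_\bom$ is as in Theorem~\ref{thmsharp}, and constants may depend on $\mu$. Distances between sites and sets are taken in the maximum norm.

The quantity $\E\{\tr\chi_j\PL(I)\}$ is $q\Z^d$-periodic in $j$ and does not depend on the center of $\Lambda$. So we take $\Lambda=\Lambda_L(0)$ and $j\in\Lambda_q(0)$, and note that
\begin{equation}\label{cov}
\abs\Lambda^{-1}\E\bigl\{\tr\PL(I)\bigr\}\le\max_j\E\bigl\{\tr\chi_j\PL(I)\bigr\}\le q^d\abs\Lambda^{-1}\E\bigl\{\tr\PL(I)\bigr\}.
\end{equation}

\subsection{Scales and bad blocks}

For a box $D$ of side $r\ge1$, let $\lambda_D=\lambda_D(\bom)$ be the lowest Dirichlet eigenvalue of $H_\bom$ on $D$. Packing a large torus with disjoint $q\Z^d$-translates of $D$, we get from Dirichlet bracketing
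\begin{equation}\label{brack}
\P\{\lambda_D\le E\}\le(r+q)^dN(E).
\end{equation}
If $\omega_i\le s$ for all $i$ within distance $\delta_+$ of $D$, then \eqref{GSR} gives $\lambda_D\le F(s)+Cr^{-2}$. Therefore
\begin{equation}\label{Nlower0}
\mu([0,s])^{Cr^d}\le Cr^dN\bigl(F(s)+Cr^{-2}\bigr),
\end{equation}
and in particular, for small $E$,
\begin{equation}\label{Nlower}
N(E)\ge cE^{d/2}\mu([0,cE])^{CE^{-d/2}}>0 .
\end{equation}

All statements below are for sufficiently small $E>0$, and $o(\cdot)$ refers to $E\downarrow0$. We put
\[
\Phi=-\log N(E),\qquad\eps=\e^{-5\Phi},\qquad w=\lceil\Phi\rceil^2,\qquad\ell=w^2 .
\]
Since $N$ is Lipschitz continuous and $N(0)=0$, we have $\Phi\to\infty$, $\eps=o(E)$, and
\begin{equation}\label{Nstable}
\tfrac12\e^{-\Phi}\le N(E-2\eps)\le N(E+2\eps)\le2\e^{-\Phi}.
\end{equation}
We assume $L\ge\Phi^5$. Then $\Lambda_{4\ell}(j)\subset\Lambda$, and $H^{(\Lambda)}_\bom$ acts as $H_\bom$ on $\Lambda_{3\ell}(j)$.

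Let $\ell_0\in4\N$ be the constant of Lemma~\ref{lemswap} below; its value plays no role in this section. Choose $R\in\ell_0\N$ with
\[
\Phi^{\frac1{3d}}\le R\le2\Phi^{\frac1{3d}}.
\]
The \emph{blocks} are the cubes $Rz+[-\frac12,R-\frac12[^d$, $z\in\Z^d$. Let $\delta=\frac12c_{1/2}R^{-2}$, with $c_{1/2}$ from \eqref{Poinc}; then $\eps=o(\delta)$. If $E\le\delta$, set $s=0$. Otherwise choose $s$ with $F(s)=E-\delta$. In both cases $F(s)\ge E-\delta$, and $s\to0$ as $E\downarrow0$. The shift by $s$ allows us to treat arbitrarily thin tails of $\mu$.

A block is \emph{bad} if $\omega_i<s$ for some $i$ within distance $\delta_+$ of it, or if $\omega_i\le s+R^{-2}$ for more than half of its sites. Otherwise it is \emph{good}. Being bad is a decreasing event.

\begin{lemma}\label{lembad}
\begin{enumerate}[(i)]
\item If $g\in\mathrm H^1(\R^d)$ vanishes outside a union of good blocks, then $\scal{g,H_\bom g}\ge(E+\delta)\norm g^2$.
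\item With probability at least $1-\e^{-10\Phi}$, at most $m=C\Phi/(R^d\log R)$ bad blocks meet $\Lambda_{3\ell}(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a good block, $V_\bom-sU\ge R^{-2}\sum_{k\in\cJ}u_k$, where $\cJ$ contains at least half of its sites. So (i) follows from \eqref{GSR} and \eqref{Poinc}.

If $s>0$, take for $r$ in \eqref{Nlower0} a large constant times $R$. This gives $\mu([0,s])^{CR^d}\le CR^d\e^{-\Phi}$, and hence $\mu([0,s])\le\e^{-cR^{2d}}$. The last bound is trivial if $s=0$. Since $\rho$ is bounded, $\mu([0,s+R^{-2}])\le CR^{-2}$. Thus a block is bad with probability at most
\[
CR^d\e^{-cR^{2d}}+(CR^{-2})^{R^d/2}\le R^{-R^d/2}.
\]
The blocks fall into $2^d$ classes, according to $z$ modulo $2$, and within a class they are bad independently. So the probability that more than $m$ bad blocks meet $\Lambda_{3\ell}(j)$ is at most $2^d(C\ell^dR^{-R^d/2})^{m/2^d}$. Since $\log\ell\le C\log R$, this proves (ii).
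\end{proof}

The \emph{collar of width $v$} of a box $D$ is the set of its points within distance $v$ of $\partial D$. Let $\ell_1\in\{\ell,2\ell\}$. The boxes
\begin{equation}\label{boxes}
D=\Lambda_{\ell_1+4wi}(j),\qquad i\in\N,\quad i\le\tfrac w4,
\end{equation}
lie between $\Lambda_{\ell_1}(j)$ and $\Lambda_{\ell_1+\ell}(j)$, and a block meets at most two of their collars of width $2w$. So if at most $2\Phi$ blocks are marked, one of these collars meets no marked block.

\begin{lemma}\label{lemcut}
For each box $D$ in \eqref{boxes} there is $\zeta\in C_c^\infty(D)$, with $0\le\zeta\le1$ and $\zeta=1$ off the collar of width $w$, with the following property. If this collar meets no bad block, and $H_\bom\psi=E'\psi$ in $D$ with $0\le E'\le E+\eps$, then
\begin{equation}\label{cut}
\norm{\abs{\nabla\zeta}\psi}+\norm{(H_\bom-E')\zeta\psi}\le\e^{-20\Phi}\norm\psi_D .
\end{equation}
\end{lemma}

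\begin{proof}
For integers $0\le i\le w/(4C_2R)$ let
\[
A_i=\set{x\in D:\ \abs{\dist(x,\partial D)-\tfrac w2}\le\tfrac w4+iC_2R}.
\]
Apply \eqref{IMS} with a function equal to $1$ on $A_i$ and to $0$ off $A_{i+1}$, with Lipschitz constant $(C_2R)^{-1}$. By Lemma~\ref{lembad}(i),
\[
\tfrac\delta2\norm\psi^2_{A_i}\le(C_2R)^{-2}\norm\psi^2_{A_{i+1}}.
\]
For a large constant $C_2$ this gives $\norm\psi^2_{A_i}\le\frac12\norm\psi^2_{A_{i+1}}$, so $\norm\psi_{A_0}\le\e^{-cw/R}\norm\psi_D$. Choose $\zeta$ with uniformly bounded first and second derivatives, supported in $A_0$ at distance at least $1$ from its complement. We have $(H_\bom-E')\zeta\psi=-2\nabla\zeta\cdot\nabla\psi-\psi\Delta\zeta$. So \eqref{cut} follows from Caccioppoli's inequality, because $\Phi=o(w/R)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmsharp}(i)}

Let $0\le E''\le E+\eps$ and $I\subset[0,E'']$. Let $\cA$ be the event that $\lambda_{\Lambda_{2\ell}(j)}\le E''+\eps$ or that more than $m$ bad blocks meet $\Lambda_{3\ell}(j)$. It is decreasing.

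Off $\cA$, one of the boxes \eqref{boxes} with $\ell_1=\ell$ satisfies the hypothesis of Lemma~\ref{lemcut}, and $\lambda_D>E''+\eps$. If $\psi$ is an eigenfunction of $H^{(\Lambda)}_\bom$ with eigenvalue $E'\in I$, then \eqref{IMS} and \eqref{cut} give
\[
\eps\norm{\chi_j\psi}^2\le\scal{\zeta\psi,(H_\bom-E')\zeta\psi}\le\e^{-40\Phi}\norm\psi^2_D .
\]
Consequently, for every $\bom$,
\[
\tr\chi_j\PL(I)\le\chi_\cA\tr\chi_j\PL(I)+\e^{-35\Phi}\tr\chi_{\Lambda_{2\ell}(j)}\PL(I).
\]
Theorem~\ref{thmLW}(i) and Lemma~\ref{lembad}(ii) now yield, for each fixed $\nu$,
\begin{equation}\label{key}
\E\bigl\{\tr\chi_j\PL(I)\bigr\}\le C_\nu\Bigl(\P\{\lambda_{\Lambda_{2\ell}(j)}\le E''+\eps\}+\e^{-10\Phi}\Bigr)^{1-\frac1\nu}\abs I .
\end{equation}
Take $E''=E+\eps$. By \eqref{brack} and \eqref{Nstable} the bracket is at most $C\ell^d\e^{-\Phi}=\e^{-\Phi+o(\Phi)}$. Choosing $\nu>1/\eta$ proves \eqref{upper}.\qed

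\medskip
The same inequality gives the starting point for the lower bound. Put
\[
E_*=E-\eps .
\]
Use \eqref{key} with $E''=E-2\eps$ and $I=[0,E'']$, and let $L\to\infty$. By \eqref{cov} and \eqref{Nstable}, and because $\nu$ is arbitrary, there is $j=j(E)\in\Lambda_q(0)$ with
\begin{equation}\label{start}
\P\{\lambda_{\Lambda_{2\ell}(j)}\le E_*\}\ge\e^{-\Phi-o(\Phi)}.
\end{equation}

\section{Proof of the lower Wegner estimate}

We fix $j$ as in \eqref{start}. In this section $D$ is one of the boxes \eqref{boxes} with $\ell_1=2\ell$.

We first show that it suffices to have $\lambda_D=E_*$ while two neighboring couplings lie in a short interval, on most of which $\rho$ is bounded below. We then produce this situation from the event in \eqref{start} by changing $o(\Phi)$ couplings.

\subsection{Spectral averaging from below}

For a site $k$ let $k'=k+(1,0,\dots,0)$. Suppose $\dist(k,\partial D)\ge w$ and $k\in D$, and let $\psi>0$ be the Dirichlet ground state on $D$ for any couplings in $[0,M]$. By Harnack's inequality,
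\begin{equation}\label{Harn}
c\,\psi(k)\le\psi\le C\psi(k)\quad\text{on }\Lambda_{\delta_++6}(k).
\end{equation}
Hence the ratio of $\int u_k\psi^2$ to $\int u_{k'}\psi^2$ lies in $[C_H^{-1},C_H]$ for a constant $C_H$. Put $\kappa=(1+2C_H)^{-1}$.

A \emph{window} is an interval $W=[a-r,a+r]\subset\,]0,M]$ with a Borel subset $G$ such that
\[
\rho_0:=\inf_G\rho>0,\qquad\abs{W\setminus G}\le\theta_0r .
\]
Here $\theta_0\in]0,\kappa/4]$ is a constant, fixed in the next proof, that does not depend on $W$. Since $0\in\supp\mu$, Lebesgue's density theorem shows that every interval $]0,t[$ contains a window. Let $W_0=[a-\kappa r,a+\kappa r]$.

For a site $k\in D$ with $\dist(k,\partial D)\ge\frac32w$, let $\cE(D,k)$ be the event that:
\begin{itemize}
\item the collar of $D$ of width $w$ meets no bad block, and
\item $\lambda_D=E_*$ for some values of $(\omega_k,\omega_{k'})$ in $W_0\times W_0$, the other couplings being kept fixed.
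\end{itemize}
This event does not depend on $\omega_k$ or $\omega_{k'}$.

\begin{lemma}\label{lemfine}
Fix a window. For small $E$ and all intervals $I\subset[E-\frac\eps4,E+\frac\eps4]$,
\[
\E\bigl\{\tr u_k\PL(I)\bigr\}\ge\bigl(\tfrac12\kappa r\rho_0^2\,\P(\cE(D,k))-\e^{-4\Phi}\bigr)\abs I .
\]
\end{lemma}

\begin{proof}
Fix a configuration in $\cE(D,k)$. Let $t=(t_1,t_2)\in W\times W$ be the values of $(\omega_k,\omega_{k'})$, and write $H_t$, $P_t$ and $\lambda(t)$ for $H_\bom^{(\Lambda)}$, $\PL(I)$ and $\lambda_D$. By the Feynman--Hellmann formula, the two partial derivatives of $\lambda$ are positive and their ratio lies in $[C_H^{-1},C_H]$. By the choice of $\kappa$, for every $t_2\in W_0$ there is a unique $\tau=\tau(t_2)\in W$ with $\lambda(\tau,t_2)=E_*$. Let $\zeta$ be as in Lemma~\ref{lemcut}.

\emph{Step 1: an eigenvalue on the torus crosses $I$.}
Let $\psi$ be the normalized ground state on $D$ at $(\tau,t_2)$. The function $(1-\zeta)\psi$ lives on good blocks, so \eqref{IMS}, \eqref{cut} and Lemma~\ref{lembad}(i) give $\delta\norm{(1-\zeta)\psi}^2\le\e^{-40\Phi}$. Thus $g=\zeta\psi/\norm{\zeta\psi}$ is supported in $D$, and $\norm{(H_{(\tau,t_2)}-E_*)g}\le\eps/4$. For $E'\in I$, the operator $A=H_{(\tau,t_2)}-E'$ therefore satisfies
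\[
\norm{Ag}\le2\eps,\qquad\scal{g,Ag}\le-\tfrac\eps2 .
\]
Let $\mathcal V$ be the spectral subspace of $A+8\eps\chi_D$ for $]-\infty,0]$. For $\varphi\in\mathcal V$ we have $\scal{\varphi,A\varphi}\le-8\eps\norm\varphi_D^2$. So $g\notin\mathcal V$, and for $y\in\R$,
\[
\scal{\varphi+yg,A(\varphi+yg)}\le-8\eps\norm\varphi_D^2+4\eps\abs y\norm\varphi_D-\tfrac\eps2y^2\le0 .
\]
Let $\cN(H,E')$ be the number of eigenvalues of $H$ that are at most $E'$. By the min-max principle and monotonicity in $t_1$,
\begin{equation}\label{count}
\cN(H_{(\tau,t_2)},E')\ge1+\cN(H_{(a+r,t_2)}+8\eps\chi_D,E').
\end{equation}
For a bounded potential $Z\ge0$, the Feynman--Hellmann formula and a change of variables in each eigenvalue give
\[
\int_0^y\tr Z\chi_I(H+vZ)\di v=\int_I\bigl(\cN(H,E')-\cN(H+yZ,E')\bigr)\di E'.
\]
Integrate \eqref{count} over $I$ and use this identity with $Z=u_k$ and with $Z=\chi_D$. The result is
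\begin{equation}\label{step1}
\int_\tau^{a+r}\tr u_kP_t\di t_1\ge\abs I-\int_0^{8\eps}\tr\chi_D\,\chi_I(H_{(a+r,t_2)}+v\chi_D)\di v .
\end{equation}

\emph{Step 2: comparison of the two sites.}
Let $t_1\ge\tau$, so that $\lambda(t)\ge E_*$. Let $\psi>0$ be the ground state on $D$ at $t$, and let $\varphi$ be an eigenfunction of $H_t$ with eigenvalue $E'\in I$. Put $f=\zeta\varphi/\psi$. Using \eqref{IMS} for $\psi$ and for $\varphi$, and then \eqref{cut},
\[
\int\psi^2\abs{\nabla f}^2=(E'-\lambda(t))\norm{\zeta\varphi}^2+\norm{\abs{\nabla\zeta}\varphi}^2\le2\eps\norm\varphi_D^2 .
\]
On $B=\Lambda_{\delta_++6}(k)$ we have $\zeta=1$ and \eqref{Harn}. Let $\bar f=\int u_{k'}\varphi\big/\int u_{k'}\psi$. This is an average of $f$ over $B$ with a uniformly bounded weight. By Poincar\'e's inequality,
\[
\int u_k\varphi^2\le C\psi(k)^2\Bigl(\bar f^2+\int_B\abs{\nabla f}^2\Bigr)\le C\scal{u_{k'},\varphi}^2+C\eps\norm\varphi_D^2 .
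\]
Summing over the eigenfunctions, we get
\begin{equation}\label{step2}
\tr u_kP_t\le C\scal{u_{k'},P_tu_{k'}}+C\eps\tr\chi_DP_t\quad\text{for }t_1\ge\tau(t_2).
\end{equation}

\emph{Step 3: removal of $W\setminus G$.}
Apply \eqref{sa} at the site $k'$, with the uniform distribution on $W$ and $S=\langle\sqrt{u_{k'}},\cdot\rangle\sqrt{u_{k'}}$. For each $t_1$ it gives $\int_W\scal{u_{k'},P_tu_{k'}}\di t_2\le\abs I\int u$. Integrate \eqref{step1} over $t_2\in G\cap W_0$, a set of measure at least $\kappa r$, and bound the contribution of $t_1\notin G$ by \eqref{step2}. We obtain
\begin{equation}\label{step3}
\int_{G\times G}\tr u_kP_t\di t\ge\bigl(\kappa r-C_*\abs{W\setminus G}\bigr)\abs I-X,
\end{equation}
where $C_*$ does not depend on the window and
\[
X=\int_W\int_0^{8\eps}\tr\chi_D\,\chi_I(H_{(a+r,t_2)}+v\chi_D)\di v\di t_2+C\eps\int_{W\times W}\tr\chi_DP_t\di t .
\]
We fix $\theta_0=\kappa\min\{\frac14,\frac1{2C_*}\}$. Then the first term on the right of \eqref{step3} is at least $\frac12\kappa r\abs I$.

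The quantity $X\ge0$ is defined for all values of the other couplings. Theorem~\ref{thmLW}(i), for the net $\tL\setminus\{k,k'\}$ of order $3$, gives $\E X\le C\eps\ell^d\abs I$. Finally, the law of $(\omega_k,\omega_{k'})$ dominates $\rho_0^2\di t$ on $G\times G$. Integrating \eqref{step3} over $\cE(D,k)$ proves the lemma.
\end{proof}

\subsection{Two comparison lemmas}

The \emph{cells} are the cubes $\ell_0z+[-\frac12,\ell_0-\frac12[^d$, $z\in\Z^d$, so each block is a union of cells. Two cells are adjacent if they share a face. The first lemma says that where the couplings are small, raising one of them has less effect than raising many in an adjacent cell.

\begin{lemma}\label{lemswap}
There are $\ell_0\in4\N$ and $b_0>0$, depending only on $d,\Vp,u$, with the following property. Let $0<b\le b_0$, and let $\sC,\sC'$ be adjacent cells. Suppose that the $10\ell_0$-neighborhood of $\sC$ lies in $D$ and that $\omega_i\le b$ at its sites. Let $x$ be a site of $\sC$ and $\cJ$ a set of at least $\ell_0^d/4$ sites of $\sC'$. Let $0\le s_x\le b$, and $s_k\ge b/4$ for $k\in\cJ$. Then the lowest Dirichlet eigenvalue on $D$ of $H_\bom+s_xu_x$ is at most that of $H_\bom+\sum_{k\in\cJ}s_ku_k$.
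\end{lemma}

\begin{proof}
We require $\ell_0\ge\delta_+$ and $b_0\le\ell_0^{-2}$. Let $B\subset B'$ be the cubes concentric with $\sC$ of sides $5\ell_0$ and $10\ell_0$. Let $\lambda$ and $\psi>0$ be the lowest eigenvalue and the ground state of $H_\bom+s_xu_x$ on $D$. On $B'$ we have $V_\bom+s_xu_x\le C\ell_0^{-2}$, so \eqref{GSR} gives $0\le\lambda\le C\ell_0^{-2}$.

Thus $v=\psi/\phi_0$ solves $\nabla\cdot(\phi_0^2\nabla v)=Zv$ in $B'$, with $\abs Z\le C\ell_0^{-2}$. After rescaling by $\ell_0$, Harnack's inequality gives $\sup_B\psi^2\le C_3\inf_B\psi^2$, with $C_3$ independent of $\ell_0$.

For $k\in\cJ$, the function $u_k$ is a translate of $u_x$, and both are supported in the convex set $B$. Integrating $\nabla f$ along segments gives
\[
\int u_xf^2\le2\int u_kf^2+8d\ell_0^2\int_B\abs{\nabla f}^2 .
\]
Averaging over $k\in\cJ$ and inserting the weight $\psi^2$, we find
\[
s_x\int u_x\psi^2f^2\le\frac{8C_3b}{\ell_0^d}\sum_{k\in\cJ}\int u_k\psi^2f^2+8dC_3\ell_0^2b\int_B\psi^2\abs{\nabla f}^2 .
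\]
Choose $\ell_0^d\ge32C_3$, and then $b_0$ with $8dC_3\ell_0^2b_0\le1$. The right side is then at most $\int\psi^2(\abs{\nabla f}^2+\sum_ks_ku_kf^2)$. By \eqref{IMS}, this means that $H_\bom+\sum_ks_ku_k\ge\lambda$ on $D$.
\end{proof}

Since $0\in\supp\mu$ and $\mu$ has no atoms, we can fix $b\le\min\{b_0,M\}$ and $a_0>0$ with
\[
\mu([\tfrac b2,b])>0,\qquad\mu([a_0,\tfrac b4])>0 .
\]

Steps of size $b$ are too coarse for a window. We pass to finer steps at places where one site is outweighed by many others. Let $t_0\in]0,\frac b4]$ and $\nu_0,R_0\in\N$ be parameters. A site $k\in4\Z\times\Z^{d-1}$ is \emph{high} if $\omega_k\ge t_0$ and $\omega_{k'}\ge t_0$.

A \emph{root} in a block $B$ consists of a cell $\sC\subset B$ and a set $\cK\subset B$ of high sites within distance $R_0$ of $\sC$, subject to one condition. The set $\cK$ is a disjoint union $\cK_1\cup\dots\cup\cK_{\nu_0}$, and for each $i$ there is a cube $Q_i$ of side at most $R_0$, with $\sC\subset Q_i\subset B$, such that every point of $\partial Q_i$ is within distance $2$ of $\cK_i$.

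\begin{lemma}\label{lemroot}
\begin{enumerate}[(i)]
\item For every $h>0$ there is $t_0$ with the following property. For each $\nu_0$ there is $R_0$ such that, for small $E$, a block contains no root with probability at most $\e^{-hR}$.
\item Let $(\sC,\cK)$ be a root in $D$ at distance at least $\frac32w$ from $\partial D$. Let $\psi$ be the ground state on $D$ for any couplings in $[0,M]$ for which $\lambda_D\le E$. If $E$ is small, depending on $R_0$, then for all sites $x\in\sC$,
\[
\int u_x\psi^2\le\frac{C_4}{\nu_0}\sum_{k\in\cK}\int u_k\psi^2,
\]
where $C_4$ does not depend on $t_0,\nu_0,R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d\ge2$. For $R_0$ large, a cube of side $R_0$ made of cells contains a root if all its couplings are at least $t_0$: take concentric cubes $Q_i$ whose boundaries are $5$ apart. This event has a fixed positive probability, and a block contains a number of order $R^d$ of disjoint such cubes. So the probability of having no root is at most $\exp(-c_{t_0,R_0}R^d)\le\e^{-hR}$ for large $R$.

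Let $d=1$. A block has $R/4$ sites in $4\Z$. Each fails to be high with probability at most $2\mu([0,t_0])$, independently. So more than half of them fail with probability at most $(8\mu([0,t_0]))^{R/8}$, which is at most $\e^{-hR}$ for small $t_0$.

Suppose that at least half are high. Take $R_0\in\ell_0\N$ with $R_0\ge16(2\nu_0+\ell_0+1)$. For large $R$, some interval of length $R_0$ made of cells contains at least $R_0/16$ high sites. The cell containing their median has at least $\nu_0$ of them on each side. Pairing these gives the endpoints of the $Q_i$.

(ii) The function $v=\psi/\phi_0>0$ satisfies $-\nabla\cdot(\phi_0^2\nabla v)\le E\phi_0^2v$. By the weak maximum principle, $\sup_{Q_i}v\le\sup_{\partial Q_i}v+C_{R_0}E\sup_{Q_i}v$. So $\sup_{Q_i}v\le2\sup_{\partial Q_i}v$ for small $E$. With \eqref{Harn} we get, for each $i$,
\[
\int u_x\psi^2\le C\psi(x)^2\le C\sup_{\partial Q_i}\psi^2\le C_4\sum_{k\in\cK_i}\int u_k\psi^2 .
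\]
Now average over $i$.
\end{proof}

\subsection{Tuning the eigenvalue}

Given $h\ge1$, we make the following choices, in this order:
\begin{itemize}
\item $t_0$ from Lemma~\ref{lemroot}(i);
\item a window $W=[a-r,a+r]\subset\,]0,t_0[$;
\item an integer $\nu_0\ge C_4b/(\kappa r)$;
\item $R_0$ from Lemma~\ref{lemroot}(i).
\end{itemize}
Then we take $E$ small, depending on $h$. Constants that may depend on $h$ are written $C_h$; the terms $o(\Phi)$ may also depend on $h$.

\begin{lemma}\label{lemtune}
There are $D$ and $k$ with $\P(\cE(D,k))\ge\exp\bigl(-\Phi-C\Phi/h-o(\Phi)\bigr)$.
\end{lemma}

\begin{proof}
Blocks contain roots independently of each other. By Lemma~\ref{lemroot}(i), the probability that more than $m'=20\Phi/(hR)$ blocks without a root meet $\Lambda_{3\ell}(j)$ is at most $(C\ell^d\e^{-hR})^{m'}\le\e^{-10\Phi}$.

Let $\Omega_0$ be the event that $\lambda_{\Lambda_{2\ell}(j)}\le E_*$ and that $\Lambda_{3\ell}(j)$ meets at most $m$ bad blocks and at most $m'$ blocks without a root. By \eqref{start} and Lemma~\ref{lembad}(ii),
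\begin{equation}\label{Omega0}
\P(\Omega_0)\ge\e^{-\Phi-o(\Phi)}.
\end{equation}
Fix $\bom\in\Omega_0$. Choose $D$ so that its collar of width $2w$ meets only good blocks that contain a root. Then $\lambda_D(\bom)\le E_*$. A block meeting $D$ is called \emph{exceptional} if it is bad or has no root.

\emph{Step 1: the sites to be modified.}
For a block $B$, let $B^+=B+(R,0,\dots,0)$, and call the cell of $B$ with the smallest coordinates its first cell. We declare the following cells \emph{active}:
\begin{enumerate}[(a)]
\item all cells within distance $\delta_+$ of a bad block that meets $D$;
\item for each exceptional $B$, the row of cells from the first cell of $B$ to the first cell of $B^+$;
\item for each exceptional $B$ such that $B^+$ is not exceptional, a chain of at most $dR$ adjacent cells in $B^+$, from its first cell to the cell of a root, which we select in $B^+$.
\end{enumerate}
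The chains in (c) are chosen by a fixed rule. The sequence $B,B^+,B^{++},\dots$ reaches a block that is not exceptional before it leaves $D$. Hence every active cell is joined, through adjacent active cells, to the cell of a selected root.

Let $\cF$ consist of all $k$ and $k'$ with $k$ in the set $\cK$ of a selected root. Let $\cS$ be the set of sites outside $\cF$ that are within distance $10\ell_0$ of an active cell. The sites of active cells that are not in $\cF$ are called \emph{tunable}. Sites of $\cF$ have first coordinate $0$ or $1$ modulo $4$, so each active cell has at least $\ell_0^d/2$ tunable sites.

All these sites lie within distance $3R$ of exceptional blocks, and hence at distance at least $\frac32w$ from $\partial D$. Moreover,
\begin{equation}\label{sizes}
\abs\cS\le C\bigl(mR^d+(m+m')R\bigr)\le C\Phi/h,\qquad\abs\cF\le C_h(m+m')=o(\Phi).
\end{equation}

\emph{Step 2: the modified configurations.}
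Let $\alpha_i,\beta_i,\gamma_i^+,\gamma_i^-$, $i\in\Z^d$, be random variables independent of each other and of $\bom$. Their laws are $\mu$ conditioned on
\[
[a_0,\tfrac b4],\qquad[\tfrac b2,b],\qquad[a+\tfrac12\kappa r,a+\kappa r],\qquad[a-\kappa r,a-\tfrac12\kappa r],
\]
respectively. The last two intervals have positive $\mu$-measure because $\theta_0\le\kappa/4$. We consider configurations $\tom$ of the following form:
\begin{itemize}
\item off $\cS\cup\cF$, $\widetilde\omega_i=\omega_i$;
\item on $\cF$, $\widetilde\omega_i=\gamma_i^+$;
\item at the sites of $\cS$ that are not tunable, $\widetilde\omega_i=\min\{\omega_i,\alpha_i\}$;
\item each tunable site is either \emph{down}, $\widetilde\omega_i=\min\{\omega_i,\alpha_i\}$, or \emph{up}, $\widetilde\omega_i=\beta_i$.
\end{itemize}
Switching a site from down to up raises its coupling by an amount in $[\frac b4,b]$. All couplings on $\cS\cup\cF$ are at most $b$, so Lemma~\ref{lemswap} applies to any two adjacent active cells.

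Every coupling that has been changed is at least $\min\{a_0,a-r\}$, which exceeds $s+R^{-2}$. So good blocks remain good.

If all tunable sites are down, then $\tom\le\bom$, and $\lambda_D(\tom)\le E_*$. If all are up, then by (a) every block meeting $D$ is good, and $\lambda_D(\tom)\ge E+\delta$ by Lemma~\ref{lembad}(i). Call a tunable site $x$ \emph{pivotal} if, for some states of the other tunable sites, $\lambda_D\le E_*$ when $x$ is down and $\lambda_D>E_*$ when $x$ is up. Switching the sites one at a time, we find a pivotal site.

\emph{Step 3: moving the pivotal site.}
Let $x\in\sC$ be pivotal, and let $\sC'$ be an active cell adjacent to $\sC$. We claim that $\sC'$ contains a pivotal site.

In the configuration that makes $x$ pivotal, there is a set $\cJ$ of at least $\ell_0^d/4$ tunable sites of $\sC'$ that are all in the same state. Keep all sites other than $x$ and those of $\cJ$ fixed. Let $\lambda^0,\lambda^x,\lambda^\cJ,\lambda^{x\cJ}$ be the values of $\lambda_D$ when, respectively, none of these sites, only $x$, only those of $\cJ$, and all of them are up. Lemma~\ref{lemswap} gives $\lambda^x\le\lambda^\cJ$. Therefore
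\begin{align*}
&\lambda^0\le E_*<\lambda^x\le\lambda^\cJ&&\text{if the sites of $\cJ$ were down},\\
&\lambda^x\le\lambda^\cJ\le E_*<\lambda^{x\cJ}&&\text{if the sites of $\cJ$ were up}.
\end{align*}
In either case, switching $\cJ$ from down to up, with a suitable state of $x$, takes $\lambda_D$ across $E_*$. Doing so one site at a time proves the claim.

By Step~1, there is thus a pivotal site $x$ in the cell of a selected root $(\sC,\cK)$.

\emph{Step 4: passing to the window.}
For some value of the coupling at $x$ between its two states, $\lambda_D=E_*$. Let $\psi$ be the corresponding normalized ground state. With $x$ up we have $\lambda_D>E_*$. Keep $x$ up and replace $\gamma_k^+$ by $\gamma_k^-$ for all $k\in\cK$. Using $\psi$ as a trial function, and then Lemma~\ref{lemroot}(ii) and the choice of $\nu_0$, we get
\[
\lambda_D\le E_*+b\int u_x\psi^2-\kappa r\sum_{k\in\cK}\int u_k\psi^2\le E_* .
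\]
Make these replacements one at a time. At some $k\in\cK$ the eigenvalue crosses $E_*$ as the coupling moves from $\gamma_k^+$ to $\gamma_k^-$, while the coupling at $k'$ equals $\gamma_{k'}^+$. All three values lie in $W_0$, and the collar of $D$ is still good. We have therefore found a configuration $\tom\in\cE(D,k)$ with
\begin{equation}\label{pattern}
\widetilde\omega_i\in\{\omega_i,\alpha_i,\beta_i\}\text{ on }\cS,\qquad\widetilde\omega_i\in\{\gamma_i^+,\gamma_i^-\}\text{ on }\cF,\qquad\widetilde\omega_i=\omega_i\text{ elsewhere}.
\end{equation}

\emph{Step 5: counting.}
Define a \emph{type} to be a choice of $D,k,\cS,\cF$ that can arise above, together with a choice of one of the symbols in \eqref{pattern} at each site of $\cS\cup\cF$. The sets $\cS$ and $\cF$ are determined by the positions of the bad blocks, of the blocks without a root, and of the selected roots. There are at most $C\Phi/R$ of these objects, each with at most $C_h\ell^d$ possibilities, and $\log\ell\le C\log R$. By \eqref{sizes}, the number of types is at most $\e^{C\Phi/h+o(\Phi)}$.

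A fixed type defines a random configuration $\tom$ with independent coordinates. Its law is bounded by $C^{\abs\cS}C_h^{\abs\cF}\,\P$. For each $\bom\in\Omega_0$ and almost all values of the auxiliary variables, we have shown that $\tom\in\cE(D,k)$ for some type. The union bound gives
\[
\P(\Omega_0)\le\e^{C\Phi/h+o(\Phi)}\max_{D,k}\P(\cE(D,k)),
\]
and the lemma follows from \eqref{Omega0}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmsharp}(ii)}

Given $\eta$, fix $h$ so large that $C/h\le\eta/2$ in Lemma~\ref{lemtune}. This fixes the window. For small $E$ we have $N(E)^6\le\eps/4$. By \eqref{cov} and Lemmas~\ref{lemfine} and \ref{lemtune}, for all intervals $I\subset[E-N(E)^6,E+N(E)^6]$,
\[
\abs\Lambda^{-1}\E\bigl\{\tr\PL(I)\bigr\}\ge c\,\E\bigl\{\tr u_k\PL(I)\bigr\}\ge c\bigl(\e^{-(1+\frac\eta2)\Phi-o(\Phi)}-\e^{-4\Phi}\bigr)\abs I .
\]
For small $E$ the right side is at least $\e^{-(1+\eta)\Phi}\abs I=N(E)^{1+\eta}\abs I$. This is \eqref{lower}.\qed

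\end{document}
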